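\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vk}{\varkappa}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hd}[1]{\par\vskip 0.2cm{\bf #1}}

\begin{document}

\title[The periodic Dirac operator at critical regularity]{On the spectrum of the periodic Dirac operator with potentials of critical Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the periodic Dirac operator
$$
D=\sum_{j=1}^n\Bigl(-i\frac{\partial}{\partial x_j}-A_j\Bigr)\alpha_j+V^{(0)}+V^{(1)},\qquad x\in\R^n,\quad n\geq3,
$$
has absolutely continuous spectrum for every $A\in H^{(n-2)/2}_{\rm loc}$, bounded or not. The matrix $V^{(0)}$ commutes with the $\alpha_j$ and $V^{(1)}$ anticommutes with them. For $n=3$ both may lie in $L^3_{\rm loc}$. For any $n$ each may be the sum of an $H^{(n-2)/2}_{\rm loc}$ function and a H\"older function. The exponent is sharp: there are periodic potentials lying in every $H^q_{\rm loc}$, $2q<n-2$, for which $D$ has a compactly supported eigenfunction. For $n=3,4$ only $A$ needs to be singular.
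\end{abstract}

\maketitle

For $n\geq3$ and large magnetic potentials, the absolute continuity of the spectrum of the periodic Dirac operator was first obtained by Birman and Suslina [2]. They assumed $A\in C^{2n+3}$ and relied on Sobolev's work [3] on the Schr\"odinger operator. Danilov [1] proved it for continuous $A$, $V^{(0)}$, $V^{(1)}$ when either $A\in H^q_{\rm loc}$, $2q>n-2$, or $A$ has an absolutely convergent Fourier series. Some discontinuous potentials were admitted in [4]. In the Sobolev scale, the conditions imposed there on $A$ hold for $2q>n-1$, and the same exponent appears for the Schr\"odinger operator in [5]. For $n=3$, the strongest results known to us [6,7] allow $V^{(0)},V^{(1)}$ in $L^3_{\rm loc}$, and even small weak-$L^3$ singularities, but in the Sobolev scale they require $A\in H^q_{\rm loc}$, $q>1$. Rough potentials with $A\equiv0$ were treated by Shen and Zhao [8].

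Here we remove the continuity of $A$, reach the scale-invariant exponent $q=(n-2)/2$, and show that the resulting theorem fails for every smaller exponent. For $n=3$ we cover $A\in H^{1/2}_{\rm loc}$, and hence (in the Coulomb gauge) every periodic magnetic field of class $L^{3/2}_{\rm loc}$ with zero flux.

\hd{1.} Let $\alpha_1,\dots,\alpha_n$ be Hermitian $M\times M$ matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}I$. For $b\in\C^n$ put $\alpha(b)=\sum b_j\alpha_j$. The product $(\cdot,\cdot)$ on $\C^n$ is bilinear. Call a matrix {\it admissible} if it is a sum $V^{(0)}+V^{(1)}$, where $V^{(0)}$ commutes and $V^{(1)}$ anticommutes with all $\alpha_j$. We study
$$
D=D_0-\alpha(A)+V,\qquad D_0=\alpha(-i\nabla),\qquad n\geq3. \eqno(1)
$$
Here $A$ takes values in $\R^n$, $V$ takes Hermitian admissible values, and both are periodic with respect to a lattice $\Lambda$.

Let $\Gamma=\{N:(N,\gamma)\in2\pi\mathbb Z\text{ for all }\gamma\in\Lambda\}$. We write periodic functions as $W=\sum_{N\in\Gamma}W_Ne^{i(N,x)}$ and use the normalized measure on $\R^n/\Lambda$. The letters $\lambda,s,t,R$ always denote integer powers of $2$. Put
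$$
a_\lambda(W)^2=\sum_{\lambda/2<|N|\leq\lambda}|N|^{n-2}|W_N|^2 .
$$
Let $\mathcal H$, $\mathcal B$, $\mathcal W$ be the classes of periodic functions with, respectively,
$$
\sum_\lambda a_\lambda(W)^2<\infty,\qquad \sum_\lambda a_\lambda(W)<\infty,\qquad \sum_N|W_N|<\infty .
$$
Thus $\mathcal H$ is the periodic Sobolev class $H^{(n-2)/2}$, and $H^q\subset\mathcal B\subset\mathcal H\subset L^n$ for $2q>n-2$. If $A,V\in L^n$, they have relative bound zero with respect to $D_0$, so $D$ is self-adjoint on $H^1(\R^n;\C^M)$.

\hd{Theorem 1.} {\it The spectrum of operator $(1)$ is absolutely continuous in each of the following cases:

1. $n=3$, $A\in\mathcal H=H^{1/2}$, and $V\in L^3$;

2. $n\geq3$, $A\in\mathcal H$, and $V\in\mathcal H+C^{0,\varepsilon}$ for some $\varepsilon>0$;

3. $n\geq3$, $A\in\mathcal B+\mathcal W$, and $V\in\mathcal B+C$.}
\vskip 0.2cm

Case 3 contains both parts of [1, Theorem 3].

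For $z\in\C^n$ let $D_0(z)=D_0+\alpha(z)$ and $D(z)=D+\alpha(z)$, acting on periodic functions of class $H^1$.

\hd{Proof of Theorem 1.} We use the standard form of Thomas's argument [9]; see [10,11] and, for the present setting, [4, Introduction and Section 1]. It states that $D$ has no singular continuous spectrum, and that any eigenvalue of $D$ is an eigenvalue of $D(z)$ for every $z\in\C^n$. A scalar constant can be absorbed into $V$, so it remains to apply the next theorem. \hfill$\square$

\hd{Theorem 2.} {\it In each case of Theorem 1 there is $z\in\C^n$ such that $\ker D(z)=\{0\}$.}
\vskip 0.2cm

Theorem 2 is proved in Sections 2 and 3. The next two results, proved in Section 4, show that neither the exponent nor the admissibility of $V$ can be given up. Let $\mathcal H^-=\bigcap_{2q<n-2}H^q$.

\hd{Theorem 3.} {\it For every lattice $\Lambda$ there are periodic potentials of each of the following kinds such that $D\psi=0$ for some nonzero $\psi\in C_0^\infty(\R^n;\C^M)$:

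1. $n=3$, $M=4$, $A\in\mathcal H^-$, and $V$ is H\"older continuous;

2. $n=4$, $M=4$, $A\in\mathcal H^-$, and $V=0$;

3. $n\geq3$ is arbitrary, $M=M(n)$, $A=0$, and $V\in\mathcal H^-$.

\noindent In these examples $D|_{C_0^\infty}$ has self-adjoint extensions, and zero is an eigenvalue of infinite multiplicity of each of them.}

\hd{Theorem 4.} {\it Let $n=3$ and $\alpha_j=\sigma_j\otimes I_2$, where $\sigma_j$ are the Pauli matrices. There is a smooth periodic Hermitian matrix function $W$ such that zero is an eigenvalue of $D_0+W$.}
\vskip 0.2cm

So, in every dimension $n\geq3$, the hypothesis $A,V\in H^q$ with $q\geq0$ guarantees absolute continuity for (1) if and only if $2q\geq n-2$.

Several questions are not settled here. The singular potentials in Theorem 3 are unbounded, and we do not know whether all continuous $A$, or all $A,V\in L^n$, give absolute continuity. For $n\geq4$ we do not treat $A\in\mathcal H$ together with an arbitrary continuous $V$. For $n\geq5$ we do not prove sharpness for $A$ alone.

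From [3,1] we take the use of a long period $\gamma$ and of complex gauge transformations that depend on a direction. Estimate (10) below is a form of [1, Theorem 4]. The norms $\|\cdot\|_\pm$ and the averaging over complex momenta are close to those of Haberman and Tataru [12,13], and for $n=3$ a selection of $|{\rm Im}\,z|$ is already used in [4].

Two further points make the endpoint accessible. First, in cases 1 and 2 we keep $|{\rm Im}\,z|$ comparable to a fixed power of $|\gamma|$. The endpoint loss is then a single logarithm, which is recovered by summing over the length of $\gamma$, see (11). Second, only a part of $A$ is gauged away. The remainder commutes with the gauge factor, so it need not be small compared with that factor.

\hd{2.} After a dilation, $|N|\geq1$ for all $N\in\Gamma\setminus\{0\}$. After a shift of $z$, the mean $A_0$ is zero. Write $A=A'+A''$ and, in cases 2 and 3, $V=V'+V''$, according to the decompositions in Theorem 1. Thus $A',V'\in\mathcal H$ ($\mathcal B$ in case 3), and $A''=0$ in cases 1 and 2. We may assume that $A'$ and $V'$ have mean zero. Applying a linear projection, we may also assume that $V'$ and $V''$ have admissible values. Put
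$$
w(N)=b_\lambda|N|^{n-2}\quad(\lambda/2<|N|\leq\lambda),\qquad \|W\|_*^2=\sum_{N\neq0}w(N)|W_N|^2 .
$$
In cases 1 and 2 take $b_\lambda=1$. In case 3 take $b_\lambda=1+(a_\lambda(A')+a_\lambda(V')+\lambda^{-1})^{-1}$, so that $\sum_{\lambda\geq1} b_\lambda^{-1}<\infty$. The norms $\|A'\|_*$ and $\|V'\|_*$ are then finite. Constants in $\lesssim$ and $O(\cdot)$ depend only on $n,M,\Lambda,A,V$.

Let $z=k+i\vk e$, where $k\in\R^n$, $|e|=1$, $\vk\geq1$. We label the Fourier coefficients of a periodic spinor $\phi$ by $\xi=k+N$. Write $\xi=(\xi,e)e+r\omega$, where $r\geq0$ and $\omega=\omega(\xi)$ is a unit vector orthogonal to $e$ (arbitrary if $r=0$). Put
$$
J_\omega=i\alpha(e)\alpha(\omega),\qquad \Pi_\omega=\tfrac12(I+J_\omega),\qquad \zeta_\omega=e-i\omega,
$$
$$
p(\xi)=(\xi,e)+i(\vk-r),\qquad S_u=\{\xi\in k+\Gamma:|p(\xi)|\leq u\}.
$$
The $\Pi_\omega$ are orthogonal projections. We have $\alpha(e)D(z)=\cD+\cA+\cV$, where
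$$
\cD=\alpha(e)D_0(z),\qquad \cA=-\alpha(e)\alpha(A),\qquad \cV=\alpha(e)V .
$$
The operator $\cD$ multiplies $\phi_\xi$ by the normal matrix $\cD(\xi)=(\xi,e)+i(\vk-rJ_\omega)$. This matrix equals $p(\xi)$ on the range of $\Pi_\omega$. Its other eigenvalue has modulus at least $\max(\vk,|p(\xi)|)$.

Let $E_s$ be the spectral projection of $|\cD|$ for $[0,s]$. Functions in its range have frequencies in $S_s$. If $s<\vk$, it acts on each such frequency as $\Pi_{\omega(\xi)}$. When $\cD$ is invertible we put $\|\phi\|_\pm=\||\cD|^{\pm1/2}\phi\|$, so that $\|\cD\phi\|_-=\|\phi\|_+$.

The matrix $J_\omega$ anticommutes with $\alpha(e)$. It commutes with every admissible matrix $Y$, and with $\alpha(b)$ for $b\perp e,\omega$. Since $|\Pi_\omega-\Pi_{\omega'}|=|\omega-\omega'|/2$, we get, for $b\in\C^n$,
$$
\Pi_\omega\alpha(e)\alpha(b)\Pi_\omega=(b,\zeta_\omega)\Pi_\omega,\qquad
|\Pi_{\omega'}\alpha(e)Y\Pi_\omega|\leq|\omega-\omega'|\,|Y|. \eqno(2)
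$$
Elementary geometry and a comparison of volumes give
$$
|\omega(\xi+N)-\omega(\xi)|\leq4|N|/\vk\qquad(\xi\in S_{\vk/2}), \eqno(3)
$$
$$
\#\{\xi\in S_s:|\xi-y|\leq\lambda\}\lesssim\min(s,\lambda)^2\lambda^{n-2}\qquad(s,\lambda\geq1,\ y\in\R^n). \eqno(4)
$$
Let $v$ be an even weight, positive where $W_N\neq0$. By the Cauchy--Schwarz inequality, the kernel $|W_{\xi'-\xi}|$, acting between $\ell^2(S)$ and $\ell^2(S')$ in either direction, has squared norm at most
$$
\Bigl(\sum_Nv(N)|W_N|^2\Bigr)\,\sup_{\xi'\in S'}\sum_{\xi\in S}\frac1{v(\xi'-\xi)} . \eqno(5)
$$
Both sums may be restricted to the differences at which the kernel is nonzero.

We now introduce a large parameter $R$. Put
$$
\rho=R^{1/(n-1)},\qquad T_0=R^6,\qquad L=R^{n+7},\qquad X=RLZ,
$$
where $Z=R^{1/100}$ in cases 1 and 2, and $Z=\exp(R^2L^n)$ in case 3. Let $T$ be the least power of $2$ with $T\geq X^{100}$. Put $T_1=T^8$ and $\theta=T_1^{-n}$.

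\hd{Lemma 1.} {\it For large $R$ there is $\vk_0\geq\theta^{-10}$ such that the following holds for all $e$, $k$, and $\vk\geq\vk_0$. The kernel
$$
|A_{\xi'-\xi}|\,|\omega(\xi')-\omega(\xi)| \eqno(6)
$$
has norm at most $\theta^{n+1}$ on $\ell^2(S_{T_1})$, and in cases 2 and 3
$$
\|E_{T_1}\cV E_{T_1}\|\leq\theta. \eqno(7)
$$
In cases 1 and 2 one can take $\vk_0$ to be a fixed power of $R$.}

\hd{Proof.} Let $\vk\geq\theta^{-10}$, and consider (6) with $W\in\mathcal H$ in place of $A$. By (3)--(5) with $v=|N|^{n-2}$, the frequencies $|N|\leq\vk^{1-1/(4n)}$ contribute $O(\vk^{-1/(4n)}T_1\sqrt{\log\vk})$.

Let $|N|$ be larger, and let $\xi,\xi+N\in S_{T_1}$. The component $N_\perp$ of $N$ orthogonal to $e$ satisfies $|N|/2\leq|N_\perp|\lesssim\vk$ and
$$
2\vk(\omega(\xi),N_\perp)+|N_\perp|^2=O(\vk T_1).
$$
This confines $(\omega(\xi),N_\perp/|N_\perp|)$ to an interval of length $O(T_1/|N|)$. Hence $\omega(\xi)$ lies in a set of surface measure $O((T_1/|N|)^{1/2})$. The same is true within unit distance of $\xi$. So the number of such $\xi$ is
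$$
\lesssim T_1^2\vk^{n-2}(T_1/|N|)^{1/2}\leq T_1^{5/2}\vk^{-1/4}|N|^{n-2}.
$$
This bounds the Hilbert--Schmidt norm of the remaining part of the kernel. The full norm is therefore $O(T_1^2\vk^{-1/(8n)})$. This deals with $A'$ and, by (2), with $V'$.

The term $A''$ contributes $O(\sum|A''_N|\min(1,|N|/\vk))$, which tends to zero as $\vk\to\infty$. Finally, approximate $V''$ by a Fej\'er mean of order $d\asymp\vk^{1/(2n+2)}$. By (2) and (3), this mean contributes $O(d^{n+1}/\vk)$ to (7). The uniform error of approximation tends to zero, and in case 2 it does so like a power of $\vk$. \hfill$\square$
\vskip 0.2cm

Fix such a $\vk_0$, a fixed power of $R$ in cases 1 and 2. In all three cases
$$
\sum_{1\leq\lambda\leq16\vk_0}b_\lambda^{-1}\lesssim\log R. \eqno(8)
$$

We choose $z$ at random. Let $\gamma$ be uniform in $\{\gamma\in\Lambda:R/2<|\gamma|\leq R\}$, and let $e=\gamma/|\gamma|$. Let $k$ be uniform in a cell of $\Gamma$, and let $\vk$ be uniform in $[\vk_0,2\vk_0]$. The three choices are independent. For a small constant $c_0>0$ put $\ell_s=c_0(s\log R)^{-1/(n-1)}$. Let $\Omega$ be the event that

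(a) $|N|\geq c_0\rho$ for all $N\in\Gamma\setminus\{0\}$ with $(N,e)=0$;

(b) $|N|\geq\ell_s$ for all $1/R\leq s\leq1$ and all $N\in\Gamma\setminus\{0\}$ with $|(N,e)|\leq2s$;

(c) ${\rm dist}((k,\gamma),2\pi\mathbb Z)\geq\pi/2$.

\noindent Condition (c) gives
$$
|p(\xi)|\geq|(\xi,e)|>1/R\qquad(\xi\in k+\Gamma). \eqno(9)
$$
From now on we work on $\Omega$, and $\bP$, $\bE$ denote probability and expectation conditioned on $\Omega$. Define the resonant set
$$
\mathcal R=\{N\neq0:(N,e)=0\}\cup\{N:|N|>L,\ |(N,e)|\leq2T_0\}.
$$

\hd{Lemma 2.} {\it There are $c_0>0$ and $R_0$ such that $\Omega$ has probability at least $1/3$ for $R\geq R_0$. Uniformly in $N\in\Gamma\setminus\{0\}$ and $u\geq0$,}
$$
\bP\bigl(|(N,e)|\leq u\bigr)\lesssim\frac u{|N|}+\frac1{R\rho}, \eqno(10)
$$
$$
\sum_{R\geq R_0}R\rho\,\bP(N\in\mathcal R)\lesssim1. \eqno(11)
$$

\hd{Proof.} For primitive $N$, the lattice $\Lambda\cap N^\perp$ has covolume proportional to $|N|$ and contains $n-1$ independent vectors of length $O(|N|)$. If $|N|\leq\rho$, each hyperplane $(N,x)=2\pi j$ therefore contains $O(R^{n-1}/|N|)$ possible vectors $\gamma$. For $s\geq1/R$, the event $|(N,e)|\leq2s$ thus has unconditional probability $O(s/|N|)$. It suffices to test (a) and (b) on primitive vectors, so they fail with probability
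$$
\lesssim R^{-1}(c_0\rho)^{n-1}+\sum_{1/R\leq s\leq1}s\,\ell_s^{\,n-1}\lesssim c_0^{n-1}.
$$
For every $\gamma$, condition (c) has probability $1/2$. We fix $c_0$ small enough for the first claim to hold.

Let $\mathcal K=\{x:|x|\leq R,\ |(N,x)|\leq uR\}$. Let $H$ be the span of $\Lambda\cap\mathcal K$, and let $j=\dim H$. The lattice $\Lambda\cap H$ has a fundamental domain inside $j\mathcal K$. Hence
$$
\#(\Lambda\cap\mathcal K)\lesssim{\rm vol}_j(\mathcal K\cap H)/{\rm covol}(\Lambda\cap H).
$$
So the probability in (10) is $O(u/|N|)$ if $j=n$, and $O(R^{-2})$ if $j\leq n-2$. If $j=n-1$, then $H=N_*^\perp$ with $N_*\in\Gamma$ primitive. The probability is then $O(1/(R|N_*|))$, and by (a) it vanishes unless $|N_*|\geq c_0\rho$. This proves (10).

To prove (11), fix $N$. For those $R$ with $L\geq|N|$, take $u=0$; then $H\subset N^\perp$. For those $R$ with $L<|N|$, take $u=2T_0$. Then ${\rm vol}_n\,\mathcal K\lesssim1/R$, so $j<n$. These latter sets $\mathcal K$ increase with $R$, so at most one hyperplane occurs among the corresponding $H$.

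Thus at most two hyperplanes occur as $R$ varies. Each contributes to (11) at most a constant times
$$
\sum_{R:\ c_0\rho\leq|N_*|}\rho/|N_*|\lesssim1.
$$
The values of $R$ with $j\leq n-2$ contribute $O(\sum_R\rho/R)=O(1)$. \hfill$\square$
\vskip 0.2cm

For a periodic matrix function $W$ put
$$
[W]=\sup_{1\leq s\leq t}s^{-7/12}t^{-5/12}\bigl(\|E_t\alpha(e)WE_s\|+\|E_s\alpha(e)WE_t\|\bigr).
$$
Clearly $[W]\leq2\|W\|_\infty$. Let $\Delta_1=E_1$, and let $\Delta_t=E_t-E_{t/2}$ for $t\geq2$. Then
$$
\|\Delta_t\alpha(e)W\Delta_s\|\leq[W]\sqrt{st}\,\min(s/t,t/s)^{1/12}. \eqno(12)
$$
Summing these bounds gives
$$
\|\alpha(e)W(I-E_{T_0})\|_{+\to-}+\|(I-E_{T_0})\alpha(e)W\|_{+\to-}\lesssim[W]. \eqno(13)
$$
Here the blocks containing $\Delta_1$ lose a factor $R^{1/2}$ by (9), which is offset by $T_0^{-1/12}$.

\hd{Lemma 3.} {\it (i) If $W_0=0$, then $[W]^2\lesssim\sum_{N\neq0}w(N)v_e(N)|W_N|^2$, where
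$$
v_e(N)=\min\bigl(|N|/|(N,e)|,\,R\bigr)^{1/2},\qquad \bE\,v_e(N)\lesssim1.
$$
(ii) If $n=3$ and $W\in L^3$ has admissible values, then $\bE\,[W]^2\lesssim\|W\|_3^2$.}

\hd{Proof.} (i) The bound for $\bE\,v_e$ follows from (10). Apply (5) with $v=wv_e$, $S=S_s$, $S'=S_t$. The differences $N$ that occur satisfy $|(N,e)|\leq2t$ and $|N|\leq2\vk+2t$. By (4) and (8), the supremum in (5) is
$$
\lesssim\sum_{1\leq\lambda\leq8t}\min(s,\lambda)^2+s^2\sum_{8t<\lambda\leq16\vk_0}\frac{(t/\lambda)^{1/2}+R^{-1/2}}{b_\lambda}\lesssim s^2\log\frac{2t}s .
$$
This is $O(s^{7/6}t^{5/6})$, as required.

(ii) Fix $\gamma$ and $N$, and let primes refer to $\xi+N$. Let $\mathcal F(\omega,p,p')\geq0$ vanish unless $|p|,|p'|\leq\vk_0/2$. We claim that the expectation over $k$ and $\vk$ satisfies
$$
\bE_{k,\vk}\sum_\xi\mathcal F(\omega,p,p')|\omega-\omega'|^2\lesssim
\int_{S^1}\int_{\R^3}\mathcal F\bigl(\omega,x+iu,x+(N,e)+iu'\bigr)\,dx\,du\,du'\,d\omega. \eqno(14)
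$$
Dropping condition (c) costs a factor $2$. The left side then becomes a constant times an integral against $\vk_0^{-1}r\,dx\,dr\,d\omega\,d\vk$, with $x=(\xi,e)$ and $r\lesssim\vk_0$. For fixed $x$ and $\omega$, substitute $u=\vk-r$ and $u'=\vk-r'$. Since $\partial r'/\partial r=(\omega,\omega')$, the absolute Jacobian is $1-(\omega,\omega')=|\omega-\omega'|^2/2$. The substitution is injective where this is nonzero, because $r-r'$ is nondecreasing in $r$. This proves (14).

For $W\in L^2$ with admissible values and $1\leq s\leq t$, it follows that
$$
\bE\bigl(\|E_t\alpha(e)WE_s\|_{\rm HS}^2+\|E_s\alpha(e)WE_t\|_{\rm HS}^2\bigr)\lesssim s^2t\,\|W\|_2^2 .
$$
Indeed, for $t\leq\vk_0/2$ use (2) and (14), and otherwise use $\#S_s\lesssim s^2t$.

Now let $\|W\|_3=1$. Put $W^h=W\mathbf 1_{\{|W|>h\}}$ with $h=(s^2t)^{1/3}$. The function $W-W^h$ is bounded by $h\leq s^{7/12}t^{5/12}$. Therefore
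$$
\bE\,[W]^2\lesssim1+\sum_{1\leq s\leq t}(s/t)^{1/6}\,h\int_{|W|>h}|W|^2\lesssim1,
$$
where we sum first over $s$ with $t/s$ fixed. \hfill$\square$
\vskip 0.2cm

Split $A=A^\sharp+A^\flat$, where $A^\sharp$ consists of the frequencies with $|N|\leq L$ and $(N,e)\neq0$. Put $\cA^\flat=-\alpha(e)\alpha(A^\flat)$. For a unit vector $\omega\perp e$ define
$$
\Phi_\omega=\sum_{|N|\leq L,\ (N,e)\neq0}\frac{(A_N,\zeta_\omega)}{i(N,\zeta_\omega)}\,e^{i(N,x)},\qquad Q_\omega=\exp(-i\Phi_\omega),
$$
$$
B_\omega=A^\sharp-\nabla\Phi_\omega,\qquad \beta_\omega(N)=|(Q_\omega)_N|+|(Q_\omega^{-1})_{-N}|.
$$
Then $(B_\omega,\zeta_\omega)=0$ identically, and $\sum_N\beta_\omega(N)\geq1$.

\hd{Lemma 4.} {\it There is a sequence $R\to\infty$ along which, with probability tending to one,}
$$
\|\cA^\flat\|_{+\to-}\leq\frac12,\qquad \sup_\omega\sum_N\beta_\omega(N)\,2^{|N|/L}\leq Z. \eqno(15)
$$

\hd{Proof.} By (a), all frequencies of $A^\flat$ satisfy $|N|\geq c_0\rho$. Lemma 3(i) for $A'$, and the uniform norm for $A''$, show that $[\alpha(A^\flat)]\to0$ in probability. By (13), it remains to estimate $E_{T_0}\cA^\flat E_{T_0}$. Only frequencies in $\mathcal R$ enter this operator. The contribution of $A''$ is $O(R\sum_{\mathcal R}|A''_N|)$, which has expectation $O(1/\rho)$ by (11).

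To treat $A'$, put
$$
\mathcal E=R\rho\sum_{N\in\mathcal R}w(N)|A'_N|^2 .
$$
By (11), $\sum_R\bE\,\mathcal E<\infty$. On the other hand, $\sum_R1/\log R=\infty$. Hence $\log R\cdot\bE\,\mathcal E\to0$ along a sequence of $R$.

Let $1/R\leq s\leq t\leq T_0$. The set $S_s$ lies on $O(Rs)$ hyperplanes orthogonal to $e$. On each of them it is $c_0\rho$-separated and lies within distance $s$ of a sphere of radius $\vk$. A ball of radius $\lambda\geq c_0\rho$ therefore contains
$$
\lesssim Rs\,(s+\rho)\lambda^{n-2}\rho^{1-n}=s(s+\rho)\lambda^{n-2}
$$
points of $S_s$. Apply (5) with $v=w$, and use (8). The blocks of $A'$ between $E_s-E_{s/2}$ and $E_t-E_{t/2}$ have $\|\cdot\|_{+\to-}$ norms
$$
\lesssim\Bigl(\frac{\mathcal E\log R}{R\rho}\cdot\frac{s+\rho}t\Bigr)^{1/2}
\leq(\mathcal E\log R)^{1/2}\bigl((R\rho)^{-1/2}+(Rt)^{-1/2}\bigr).
$$
Their sum is $O((\mathcal E\log R)^{1/2})$. This proves the first inequality in (15).

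The second expression in (15) is at most $2\exp(2\Sigma)$, where $\Sigma=\sup_\omega\sum_N|(\Phi_\omega)_N|$. A nonzero $|(N,e)|$ is at least $2\pi/R$, so $\Sigma\lesssim RL^n$. This settles case 3. In cases 1 and 2 it is enough to show that $\bE\,\Sigma=o(\log R)$.

Group the terms of $\Phi_\omega$ by $\lambda/2<|N|\leq\lambda$ and $s/2<|(N,\zeta_\omega)|\leq s$, where $1/R\leq s\leq\lambda\leq L$. Let $a_{\lambda,s}^2$ be the part of the sum $a_\lambda(A)^2$ with $|(N,e)|\leq s$. It does not depend on $\omega$, and by (10)
$$
\bE\,a_{\lambda,s}\lesssim a_\lambda(A)\bigl((s/\lambda)^{1/2}+(R\rho)^{-1/2}\bigr).
$$
The vectors of a group lie within distance $s$ of the plane $\{e,\omega\}^\perp$, which has dimension $n-2$.

If $s>1$, the group has $O(s^2\lambda^{n-2})$ elements. By the Cauchy--Schwarz inequality it contributes $O(a_{\lambda,s})$.

If $s\leq1$, then by (b) the group is empty unless $\lambda\geq\ell_s$, and it is $\max(1,\ell_s)$-separated. So it has $O((\lambda/\ell_s)^{n-2})$ elements and contributes $O(s^{-1}\ell_s^{-(n-2)/2}a_{\lambda,s})$. The expectation of this bound is
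$$
\lesssim a_\lambda(A)\sqrt{\log R}\,\bigl((\ell_s/\lambda)^{1/2}+(Rs)^{-n/(2n-2)}\bigr).
$$
Summing over $s$ gives $\bE\,\Sigma\lesssim\sqrt{\log R}\,\sum_{\lambda\leq L}a_\lambda(A)$. The last sum is $o(\sqrt{\log R})$, since $(a_\lambda(A))\in\ell^2$. \hfill$\square$
\vskip 0.2cm

On the unit sphere of $e^\perp$ choose a partition of unity $\sum_\nu\chi_\nu^2=1$ that depends only on $\gamma$ and $\theta$. We take $\chi_\nu\geq0$ supported within distance $\theta$ of a point $\omega_\nu$, with Lipschitz constant $O(1/\theta)$, and with the points $\omega_\nu$ at least $\theta/2$ apart. The multiplier $\chi_\nu(\omega(\xi))$ is also denoted by $\chi_\nu$. An index $\nu$ on other objects stands for $\omega_\nu$.

The gauge factor $Q_\nu$ spreads the small values of $p$ over nearby frequencies. We record this in the weights
$$
m_\nu(\xi)=\sum_N\frac{\beta_\nu(N)}{|p(\xi+N)|},\qquad m(\xi)=\sum_\nu\chi_\nu^2(\omega(\xi))\,m_\nu(\xi).
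$$
Let $\Omega'$ be the event that the second inequality in (15) holds. It depends only on $\gamma$. On $\Omega'$ we have $m\leq RZ\leq X$.

\hd{Lemma 5.} {\it As $R\to\infty$,}
$$
Z\,\bE\bigl(\mathbf 1_{\Omega'}\|m^{1/2}E_{T_1}\cV E_{T_1}m^{1/2}\|\bigr)\to0 .
$$

\hd{Proof.} In cases 2 and 3 this follows from (7). Consider case 1, and restrict all expectations to $\Omega'$. With primes referring to $\xi+N$, put
$$
I(N)=\sum_{\xi,\ \xi+N\in S_{T_1}}m(\xi)^2m(\xi+N)\,|\omega-\omega'|^2 .
$$
We first show that
$$
\bE\,I(N)\lesssim Z^3R^{-1}\log^2R. \eqno(16)
$$
If $|N|\leq\vk_0^{1/3}$, then (3) and (4) give $I(N)\lesssim X^3T_1^2\vk_0^{-1/3}\leq1/R$. If $|N|>\vk_0^{1/3}$, then $I(N)=0$ unless $|(N,e)|\leq2T_1$. By (10), this event has probability $O(1/R)$. Fix a $\gamma$ for which it occurs.

Let $\xi\in S_{T_1}$ and $\chi_\nu(\omega(\xi))\neq0$. For $|N_1|\leq RL$, Taylor's formula gives $|p(\xi+N_1)-p(\xi)-(N_1,\zeta_\nu)|\leq1/R$. These $N_1$ contribute $\gtrsim1/T_1$ to $m_\nu(\xi)$, while the others contribute at most $RZ2^{-R}$. Using (9), we obtain
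$$
T_1^{-1}\lesssim m_\nu(\xi)\lesssim f_\nu(p(\xi)),\qquad
f_\nu(p)=\sum_{|N_1|\leq RL}\frac{\beta_\nu(N_1)}{|p+(N_1,\zeta_\nu)|+1/R}.
$$
The functions $f_\nu$ do not depend on $k$ or $\vk$. By Minkowski's inequality,
$$
\iint_{|x+iu|\leq T_1}f_\nu(x+iu)^2\,dx\,du\lesssim Z^2\log R,\qquad
\sup_x\int_{-T_1}^{T_1}f_\nu(x+iu)\,du\lesssim Z\log R .
$$
In the sum $I(N)$ we have $r(\omega'-\omega)=N_\perp+O(T_1)$. Hence $\omega'$ is within $O(T_1/|N|)=O(\theta)$ of the reflection of $\omega$ in the plane orthogonal to $N_\perp$. So, once $\omega$ is fixed, only $O(1)$ indices $\nu$ can enter $m(\xi)$ and $m(\xi+N)$. Now (14) gives $\bE_{k,\vk}I(N)\lesssim Z^3\log^2R$, and (16) follows.

Divide $S_{T_1}$ into the $O(\log R)$ level sets $\{s\leq1/m<2s\}$. Consider a block of our operator between the levels $s\leq t$, in either direction. Put $h=R^{-1/4}\sqrt{st}$ and $V^h=V\mathbf 1_{\{|V|>h\}}$. The part $V-V^h$ contributes at most $R^{-1/4}$ to the norm of the block.

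By (2), the part $V^h$ has squared Hilbert--Schmidt norm $\lesssim s\sum_N|V^h_N|^2(I(N)+I(-N))$. Since $\|V^h\|_2^2\leq\|V\|_3^3/h$, estimate (16) bounds its expectation by $O(Z^3R^{-3/4}\log^2R)=O(R^{-1/2})$. Summing over the blocks, the expression in the lemma is $O(ZR^{-1/4}\log^2R)$. \hfill$\square$

\hd{3.} We now combine these estimates.

\hd{Proof of Theorem 2.} Let $\eta>0$ be a small absolute constant. By Lemma 3, each of $V$ and $\alpha(A)$ is the sum of a bounded function and a function $W$ with $\bP([W]>\eta)\leq1/10$. These splittings do not depend on $R$: one takes for $W$ a Fourier tail of $\alpha(A')$ or $V'$, or in case 1 the function $V^h$ with $h$ large.

By Lemmas 4 and 5, there are a sequence $R\to\infty$ and points $(\gamma,k,\vk)\in\Omega$ such that both remainders satisfy $[W]\leq\eta$, the inequalities (15) hold, and
$$
Z\,\|m^{1/2}E_{T_1}\cV E_{T_1}m^{1/2}\|\to0. \eqno(17)
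$$
In particular, $[V]+[\alpha(A)]\lesssim1$. Suppose that $(\cD+\cA+\cV)\phi=0$, where $\phi\in H^1$ and $\|\phi\|=1$. We show that this is impossible for large $R$ in the sequence.

First we localize $\phi$ near the sphere $p=0$. Let $x_t=\sqrt t\,\|\Delta_t\phi\|$. The equation and (12) give
$$
x_t\leq Ct^{-1/2}+4\eta\sum_{s\geq1}\min(s/t,t/s)^{1/12}x_s,\qquad t\geq1,
$$
with $C$ independent of $R$. The quantity $\sup_tt^{1/24}x_t$ is finite, because $\cD\phi\in L^2$. For small $\eta$ the inequality shows that it is $O(1)$. Put $\phi'=E_T\phi$. Then $\|\phi'\|^2\geq1/2$, and by (13)
$$
\|(\cD+\cA+\cV)\phi'\|_-\lesssim\|\phi-\phi'\|_+\lesssim T^{-1/24}\leq X^{-4}. \eqno(18)
$$
Also, for $\mathcal U=\cA$ or $\cV$ and any $f$, the definition of $[\,\cdot\,]$ gives
$$
\|(I-E_{T_1})\,\mathcal UE_Tf\|_-\lesssim T^{7/12}T_1^{-1/12}\|f\|\leq X^{-4}\|f\|. \eqno(19)
$$

Next we localize in direction. Put $\phi_\nu=\chi_\nu\phi'$ and $F=E_{T_1}\cV\phi'$. Then $(\cD+\cA)\phi_\nu=-\chi_\nu F+g_\nu$, where
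$$
g_\nu=\chi_\nu(\cD+\cA+\cV)\phi'-\chi_\nu(I-E_{T_1})\cV\phi'+(\cA\chi_\nu-\chi_\nu\cA)\phi' .
$$
The entries of $E_{T_1}(\cA\chi_\nu-\chi_\nu\cA)E_T$ are bounded by $O(1/\theta)$ times the kernel (6). By Lemma 1 this operator has norm $O(\theta^n)$, and there are $O(\theta^{2-n})$ indices $\nu$. The other terms are controlled by (18), (19), and $\sum\chi_\nu^2=1$. Hence
$$
\sum_\nu\|g_\nu\|_-^2\lesssim X^{-8}. \eqno(20)
$$

Now we apply the gauge transformations. Put $\psi_\nu=Q_\nu\phi_\nu$. The scalar function $Q_\nu$ commutes with $\cA^\flat$, so
$$
(\cD+\cA^\flat)\psi_\nu=-Q_\nu\chi_\nu F+Q_\nu g_\nu+\alpha(e)\alpha(Q_\nu B_\nu)\phi_\nu . \eqno(21)
$$
By (15), the $\|\cdot\|_-$ norm of the left side is at least $\|\psi_\nu\|_+/2$.

By (9) and the resolvent identity, $|\cD(\xi+N)^{-1}y|\leq(1+R|N|)|\cD(\xi)^{-1}y|$ for $y\in\C^M$. These matrices are normal and the square root is operator monotone. So multiplication by $e^{i(N,x)}$ has norm at most $(1+R|N|)^{1/2}$ with respect to $\|\cdot\|_-$. By (15), $\|Q_\nu g_\nu\|_-\lesssim X\|g_\nu\|_-$.

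Consider the last term of (21). Every Fourier coefficient $b$ of $Q_\nu B_\nu$ satisfies $(b,\zeta_\nu)=0$. If $\xi$ is a frequency of $\phi_\nu$, then $(\phi_\nu)_\xi$ is in the range of $\Pi_{\omega(\xi)}$, and by (2) and (3)
$$
|\Pi_{\omega(\xi+N)}\alpha(e)\alpha(b)\Pi_{\omega(\xi)}|\lesssim(\theta+|N|/\vk)|b| .
$$
On the range of $I-\Pi_{\omega(\xi+N)}$, the eigenvalue of $\cD(\xi+N)$ has modulus at least $\vk$. Moreover, $\sum_N|(B_\nu)_N|\lesssim RL^{n+1}$, and so $\sum_N(1+|N|)|(Q_\nu B_\nu)_N|\lesssim X^{n+2}$. Since $\vk^{-1/2}\leq\theta$, we get
$$
\|\alpha(e)\alpha(Q_\nu B_\nu)\phi_\nu\|_-\lesssim X^{n+3}\theta\,\|\phi_\nu\|\leq X^{-3}\|\phi_\nu\| .
$$
Together with (20), this yields
$$
\sum_\nu\|\psi_\nu\|_+^2\lesssim\sum_\nu\|Q_\nu\chi_\nu F\|_-^2+X^{-6}. \eqno(22)
$$

It remains to return to $\phi'$. Since $\phi_\nu=Q_\nu^{-1}\psi_\nu$, the Cauchy--Schwarz inequality gives
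$$
|(\phi_\nu)_\xi|^2\leq m_\nu(\xi)\sum_N\beta_\nu(N)\,|p(\xi+N)|\,|(\psi_\nu)_{\xi+N}|^2 .
$$
Thus $\|m_\nu^{-1/2}\phi_\nu\|^2\leq Z\|\psi_\nu\|_+^2$. Likewise $|(Q_\nu f)_\xi|^2\leq Z\sum_N\beta_\nu(N)|f_{\xi-N}|^2$ for any $f$, and thus $\|Q_\nu f\|_-^2\leq Z\|m_\nu^{1/2}f\|^2$. By convexity, $1/m\leq\sum_\nu\chi_\nu^2/m_\nu$. So (22) implies
$$
\|m^{-1/2}\phi'\|^2\lesssim Z^2\|m^{1/2}F\|^2+X^{-5}.
$$
By (17), the first term on the right is $o(\|m^{-1/2}\phi'\|^2)$. Hence $\|m^{-1/2}\phi'\|^2\lesssim X^{-5}$. But $m\leq X$ gives $\|m^{-1/2}\phi'\|^2\geq1/(2X)$, a contradiction. \hfill$\square$

\hd{4.} We turn to the examples. Concentrating a potential at many small scales to defeat unique continuation is an idea of Kenig and Nadirashvili [14] and of Koch and Tataru [15]. For $n=3$ our local model is a variant of the zero mode of Loss and Yau [16]. Filonov [17] used a compactly supported solution to obtain an eigenvalue of a periodic operator with variable metric.

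\hd{Proof of Theorem 3.} We construct $\psi$ and the potentials with support in the closed unit ball. It then suffices to dilate them into a cell of $\Lambda$ and to continue the potentials periodically.

We first find point charges in the unit ball whose field vanishes outside it. Let $\mathcal G=c|y|^{2-n}$ be the fundamental solution of $-\Delta$. For $l\geq l_0$, with $l_0$ large, put
$$
\delta_l=2^{-l},\qquad r_l=1-2\delta_l,\qquad \eta_l=2^{-l^2},\qquad \varepsilon_l=2^{-l^{3/2}} .
$$
We construct finite sums $u_l=\sum c_x\mathcal G(\cdot-x)$ with real $c_x$ and $|x|\leq r_l$, such that $|u_l(y)|\leq\eta_l$ for $|y|\geq r_l+\delta_l/4$. Start with the charge $\eta_{l_0}\delta_{l_0}^{2n}$ at the origin.

Given $u_l$, take a cutoff $\varphi$ that vanishes for $|y|\leq r_l+\delta_l/2$, equals $1$ for $|y|\geq r_{l+1}$, and satisfies $|\partial^j\varphi|\leq C_j\delta_l^{-j}$. The function $f=\Delta(\varphi u_l)$ is supported in the shell between these radii. It satisfies $|\partial^jf|\leq C_j\eta_l\delta_l^{-2-j}$ and $\mathcal G*f=-\varphi u_l$. To obtain $u_{l+1}$, add the charges $c_x=\delta_l^{2n}f(x)$ at those points $x\in\delta_l^2\mathbb Z^n$ where $|f(x)|\geq\eta_l\delta_l^{n+1}$.

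Let $|y|\geq r_{l+1}+\delta_{l+1}/4$. The derivatives of order $n+3$ of $\mathcal G(y-\cdot)f$ are $O(\eta_l\delta_l^{-2n-3})$. By Poisson summation, the Riemann sum of mesh $\delta_l^2$ for $(\mathcal G*f)(y)$ has error $O(\eta_l\delta_l^3)$. The omitted points also contribute $O(\eta_l\delta_l^3)$. Since $\eta_{l+1}=\eta_l\delta_l^2/2$, the induction closes.

Assign level $l$ to the charges added at this step, and level $l_0$ to the origin. There are $O(\delta_l^{-2n})$ charges of level $l$. They satisfy $\eta_l\delta_l^{3n+1}\leq|c_x|\leq\eta_l$, and each is at distance at least $\delta_l^2$ from all other charges.

Next we smooth the poles. The matrix function $G(y)=i\alpha(y)|y|^{-n}$ is a constant multiple of $D_0\mathcal G$, so $D_0G=0$ for $y\neq0$. Let $\mathcal P=\{a+i\alpha(b):a\in\R,\ b\in\R^n\}$. Its nonzero elements are multiples of unitary matrices. Let $G_1:\R^n\to\mathcal P$ be a smooth function that equals $G$ for $|y|\geq1$ and does not vanish on ${\rm supp}\,D_0G_1$. It is specified below. With $l$ denoting the level of $x$, put
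$$
\Psi(y)=\sum_xc_x\,\varepsilon_l^{1-n}\,G_1\bigl((y-x)/\varepsilon_l\bigr).
$$
The numbers $\eta_l$ decay faster than any power of $\varepsilon_l$, so the series converges with all derivatives. Since $u_l\to0$ outside the unit ball, $\Psi$ vanishes there. The function $D_0\Psi$ vanishes outside the disjoint balls $|y-x|\leq\varepsilon_l$. On such a ball,
$$
\Psi(x+\varepsilon_ly)=c_x\varepsilon_l^{1-n}(G_1+H_x)(y),\qquad (D_0\Psi)(x+\varepsilon_ly)=c_x\varepsilon_l^{-n}(D_0G_1)(y),
$$
where, for every $j$,
$$
\|H_x\|_{C^j(|y|\leq1)}\leq C_j\,\varepsilon_l^{n-1}\delta_l^{-C_j}. \eqno(23)
$$
To obtain (23), estimate the lower levels together by the bound on the harmonic function $u_l$, and the remaining charges one by one. For large $l_0$ it follows that $G_1+H_x$ is uniformly invertible near ${\rm supp}\,D_0G_1$. In particular, $\Psi\not\equiv0$.

In each case we solve a pointwise linear equation for the potentials, setting them equal to zero where $D_0\Psi=0$. On each ball the solution has the form $\varepsilon_l^{-1}w_x((y-x)/\varepsilon_l)$. The functions $w_x$ are supported in $|y|\leq1$ and bounded in every $C^j$, uniformly in $x$. For $q\geq0$, the $H^q$ norm of such a piece is $O(\varepsilon_l^{(n-2)/2-q})$. As $\varepsilon_l$ decays faster than any power of $\delta_l$, the sum of the pieces lies in $H^q$ whenever $2q<n-2$.

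In cases 1 and 3 take, with $r=|y|$,
$$
G_1(y)=\varrho(r)\bigl(\cos\vartheta(r)+i\sin\vartheta(r)\,\alpha(y/r)\bigr),\qquad \frac{\varrho'}\varrho=-\frac{(n-1)\sin^2\vartheta}r .
$$
Here $\vartheta$ is smooth, $\vartheta=0$ near $0$, and $\vartheta=\pi/2$, $\varrho=r^{1-n}$ for $r\geq1$. Direct differentiation gives
$$
D_0G_1=\bigl(\vartheta'+(n-1)r^{-1}\sin\vartheta\cos\vartheta\bigr)G_1. \eqno(24)
$$

In case 3, let $\alpha_j$ act by left multiplication on the space of matrices with the Hilbert--Schmidt product. Let $Y$ be right multiplication by $\Psi^{-1}D_0\Psi$. Then $Y$ commutes with the $\alpha_j$, and $\mathcal Q=D_0-Y$ annihilates $\Psi$. The operator
$$
\begin{pmatrix}0&\mathcal Q^*\\ \mathcal Q&0\end{pmatrix}=\sigma_1\otimes D_0-\sigma_1\otimes{\rm Re}\,Y-\sigma_2\otimes{\rm Im}\,Y
$$
has the form (1), with the matrices $\sigma_1\otimes\alpha_j$, and it annihilates $(\Psi,0)$.

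In case 1, start with $\alpha_j=\sigma_j$ and put $\chi=\Psi\chi_0$ for a unit vector $\chi_0\in\C^2$. For real $A$ and $\mu$ we have $|(\alpha(A)+i\mu)\chi|^2=(|A|^2+\mu^2)|\chi|^2$. So where $\chi\neq0$, the equation $D_0\chi=(\alpha(A)+i\mu)\chi$ has a unique solution $(A,\mu)\in\R^4$, and
$$
\mu={\rm Im}\,(\chi^*D_0\chi)/|\chi|^2 .
$$
By (24), this expression vanishes if $H_x$ is replaced by zero. By (23), each piece of $\mu$ therefore has $C^{0,1/2}$ norm $O(\varepsilon_l^{1/2}\delta_l^{-C})$. These norms are summable, so $\mu$ is H\"older continuous. The same doubling, applied to $\mathcal Q=D_0-\alpha(A)-i\mu$, gives (1) with $M=4$ and $V=-\mu\,\sigma_2\otimes I_2$.

In case 2, take $G_1(y)=i\varrho(r)\alpha(O(r)y)$ with smooth $\varrho>0$ and $O(r)\in SO(4)$. Let $\varrho=1$ and $O={\rm diag}(1,1,-1,-1)$ near $0$, and let $\varrho=r^{-4}$ and $O=I$ for $r\geq1$. Then $G_1$ vanishes only at the origin, and $D_0G_1=0$ near the origin.

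The matrix $\alpha_1\alpha_2\alpha_3\alpha_4$ has two eigenspaces of complex dimension two, which the $\alpha_j$ interchange. Take $\chi_0\neq0$ in one of them and put $\psi=\Psi\chi_0$. Then $D_0\psi$ lies in the eigenspace of $\chi_0$. Where $\psi\neq0$, the map $A\mapsto\alpha(A)\psi$ is a real linear isomorphism of $\R^4$ onto that eigenspace. So $D_0\psi=\alpha(A)\psi$ determines $A$.

In all three examples the potentials lie in $L^2_{\rm loc}$, so $D$ is symmetric on $C_0^\infty$. It anticommutes with a constant unitary matrix, namely $\sigma_3\otimes I$ or $\alpha_1\alpha_2\alpha_3\alpha_4$. Hence its deficiency indices are equal. The translates of the solution by $\Lambda$ lie in the kernel of every self-adjoint extension. \hfill$\square$
\vskip 0.2cm

For $n=2$, flat bands produced by smooth matrix potentials are known from the chiral model of twisted bilayer graphene [18]. For $n=3$ we use a parity argument.

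\hd{Proof of Theorem 4.} Choose a smooth map $g:\R^3/\Lambda\to SU(2)$ of degree $\pm1$ with $g(-x)=g(x)^{-1}$. For example, continue periodically the function $\exp(i\vartheta(|x|)\sum_jx_j\sigma_j/|x|)$, where $\vartheta=\pi$ near $0$ and $\vartheta=0$ outside a small ball. Let $g$ act on the second factor of $\C^2\otimes\C^2$, and put
$$
D_\tau=(1-\tau)D_0+\tau g^{-1}D_0g,\qquad 0\leq\tau\leq1 .
$$
Each $D_\tau-D_0$ is a smooth periodic Hermitian matrix function.

Let $k\in\R^3\setminus\Gamma$. Then $D_0(k)$ and $D_1(k)$ are invertible. By the Atiyah--Patodi--Singer formula (see [19]), the spectral flow of $\tau\mapsto D_\tau(k)$ on $[0,1]$ equals $\pm\deg g$, which is odd. The antiunitary operator
$$
(\Theta\phi)(x)=g(x)^{-1}(\sigma_2\otimes\sigma_2)\,\overline{\phi(-x)}
$$
satisfies $\Theta D_\tau(k)\Theta^{-1}=-D_{1-\tau}(k)$, because $\sigma_2\overline{\sigma_j}\sigma_2=-\sigma_j$ and $\sigma_2\overline g\sigma_2=g$.

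If $D_{1/2}(k)$ were invertible, the spectral flows on $[0,1/2]$ and $[1/2,1]$ would be equal, and their sum would be even. Hence $D_{1/2}(k)$ has a kernel for almost every $k$. By the Floquet decomposition, zero is an eigenvalue of $D_{1/2}$ in $L^2(\R^3;\C^4)$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{1} L. I. Danilov, {\it On the spectrum of the periodic Dirac operator}, Theoret. Math. Phys. {\bf 124} (2000), 859--871; arXiv:0905.4622.

\bibitem{2} M. Sh. Birman and T. A. Suslina, {\it The periodic Dirac operator is absolutely continuous}, Integral Equations Operator Theory {\bf 34} (1999), 377--395.

\bibitem{3} A. V. Sobolev, {\it Absolute continuity of the periodic magnetic Schr\"odinger operator}, Invent. Math. {\bf 137} (1999), 85--112.

\bibitem{4} L. I. Danilov, {\it On absolute continuity of the spectrum of a $d$-dimensional periodic magnetic Dirac operator}, arXiv:0805.0399.

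\bibitem{5} L. I. Danilov, {\it On absolute continuity of the spectrum of a periodic magnetic Schr\"odinger operator}, J. Phys. A {\bf 42} (2009), 275204; arXiv:0902.3371.

\bibitem{6} L. I. Danilov, {\it On absolute continuity of the spectrum of a 3D periodic magnetic Dirac operator}, Integral Equations Operator Theory {\bf 71} (2011), 535--556.

\bibitem{7} L. I. Danilov, {\it On the spectrum of a periodic magnetic Dirac operator}, Izv. Inst. Mat. Inform. Udmurt. Gos. Univ. (2016), no. 2(48), 3--21.

\bibitem{8} Z. Shen and P. Zhao, {\it Uniform Sobolev inequalities and absolute continuity of periodic operators}, Trans. Amer. Math. Soc. {\bf 360} (2008), 1741--1758.

\bibitem{9} L. E. Thomas, {\it Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. {\bf 33} (1973), 335--343.

\bibitem{10} P. Kuchment, {\it Floquet Theory for Partial Differential Equations}, Birkh\"auser, Basel, 1993.

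\bibitem{11} N. Filonov and A. V. Sobolev, {\it Absence of the singular continuous component in spectra of analytic direct integrals}, J. Math. Sci. {\bf 136} (2006), 3826--3831.

\bibitem{12} B. Haberman and D. Tataru, {\it Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. {\bf 162} (2013), 497--516.

\bibitem{13} B. Haberman, {\it Unique determination of a magnetic Schr\"odinger operator with unbounded magnetic potential from boundary data}, arXiv:1512.01580.

\bibitem{14} C. E. Kenig and N. Nadirashvili, {\it A counterexample in unique continuation}, Math. Res. Lett. {\bf 7} (2000), 625--630.

\bibitem{15} H. Koch and D. Tataru, {\it Sharp counterexamples in unique continuation for second order elliptic equations}, J. Reine Angew. Math. {\bf 542} (2002), 133--146.

\bibitem{16} M. Loss and H.-T. Yau, {\it Stability of Coulomb systems with magnetic fields. III}, Comm. Math. Phys. {\bf 104} (1986), 283--290.

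\bibitem{17} N. Filonov, {\it Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. {\bf 106} (2001), 3078--3086.

\bibitem{18} G. Tarnopolsky, A. J. Kruchkov, and A. Vishwanath, {\it Origin of magic angles in twisted bilayer graphene}, Phys. Rev. Lett. {\bf 122} (2019), 106405.

\bibitem{19} E. Getzler, {\it The odd Chern character in cyclic homology and spectral flow}, Topology {\bf 32} (1993), 489--507.

\end{thebibliography}

\end{document}
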